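# A short proof of Zakeri's theorem on holomorphically moving disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zakeri gave five conditions, each equivalent to the existence of holomorphically varying Riemann maps for a disk whose boundary undergoes a holomorphic motion. We give a short proof of the full theorem. The main observation is that the moments of harmonic measure determine the Laurent coefficients of the Riemann map through a triangular system of polynomial equations. This replaces the analysis of biaccessible boundary points and the double covers in the original proof.

## 1. The theorem

Let $\mathbb D$ be the unit disk, $\mathbb T$ the unit circle with normalized Lebesgue measure $m$, and $\Delta=\hat{\mathbb C}\setminus\overline{\mathbb D}$. A *disk* is a simply connected domain $U\subset\hat{\mathbb C}$ whose complement has more than one point. A Riemann map $g:(\mathbb D,0)\to(U,c)$ has radial limits in $\partial U$ almost everywhere on $\mathbb T$, and we denote them by $g$ as well. The following objects do not depend on the choice of $g$:

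- the *harmonic measure* $\omega=g_*m$ on $\partial U$;
- the *conformal radius* $\operatorname{rad}(U,c)=|g'(0)|$;
- the *intrinsic rotations* $\rho_\theta(z)=g(e^{2\pi i\theta}g^{-1}(z))$.

Near $c=\infty$ the radius is computed in the chart $1/z$. Condition (vi) below is local and does not depend on the chart.

A *holomorphic motion* of $X\subset\hat{\mathbb C}$ is a family of injections $\varphi_t:X\to\hat{\mathbb C}$, $t\in\mathbb D$, such that $\varphi_0=\mathrm{id}$ and $t\mapsto\varphi_t(x)$ is holomorphic for each $x\in X$. Continuity in $x$ is not assumed.

**Theorem** (Zakeri [Z]). *Let $(U_t,c_t)$, $t\in\mathbb D$, be pointed disks with $c_t$ holomorphic in $t$. Let $\varphi_t$ be a holomorphic motion of $\partial U_0$ with $\varphi_t(\partial U_0)=\partial U_t$. The following are equivalent.*

**(i)** *There are Riemann maps $g_t:(\mathbb D,0)\to(U_t,c_t)$ depending holomorphically on $t$.*

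**(ii)** *$\varphi_t$ extends to a holomorphic motion $\Psi_t$ of $\hat{\mathbb C}$ that maps $(U_0,c_0)$ biholomorphically onto $(U_t,c_t)$ for each $t$.*

**(iii)** *Each $\varphi_t$ is conformally fit: there are Riemann maps $g$ of $(U_0,c_0)$ and $\tilde g$ of $(U_t,c_t)$ with $\tilde g=\varphi_t\circ g$ almost everywhere on $\mathbb T$.*

**(iv)** *For some irrational $\theta$, the intrinsic rotation $\rho_{\theta,t}$ of $(U_t,c_t)$ depends holomorphically on $t$.*

**(v)** *$(\varphi_t)_*\omega_0=\omega_t$ for each $t$.*

**(vi)** *The function $t\mapsto\log\operatorname{rad}(U_t,c_t)$ is harmonic in $\mathbb D$.*

No regularity of the boundaries is assumed. Zakeri also formulates fitness in two other ways, and the proof covers both (see §5).

## 2. Previous work and what is new

Pommerenke and Rodin [PR] studied holomorphic dependence of Riemann maps for Jordan domains. Wang [W] gave a Bergman kernel criterion for smooth motions of smoothly bounded domains. The implication (iv)⇒(i) goes back to Sullivan (see [Z, §1]). Buff and Chéritat [BC] record a short proof of (iv)⇒(vi), due to Zakeri. They also use the energy of a transported measure to show that $\log\operatorname{rad}$ is always superharmonic. Pouliasis [Pou] proved an analogue of (v)⇔(vi) for condensers.

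The only proof of the whole theorem that I know is the one in [Z], which recent applications such as [BCR] still cite. Its hard part is the passage from (v) to (i). A single boundary homeomorphism can preserve harmonic measure without being conformally fit [Z, Example 4.5], and Zakeri overcomes this in four stages.

1. Prime ends turn $\varphi_t$ into a circle homeomorphism.
2. The boundary is decomposed into uniaccessible and biaccessible points, using the F. and M. Riesz theorem and the measurability of analytic sets.
3. For almost every angle, the motion is lifted to a Zhukovskiĭ double cover. An analysis of the lifted rays, together with (v)⇔(vi) on the cover, shows that the angle is fixed. This gives (iii).
4. The Riemann maps are lifted to the universal cover of the thrice-punctured sphere, where Poisson's formula gives (i).

**What is new** is Step 2 below, a direct proof of (v)⇒(i) that replaces all four stages by one induction on Laurent coefficients. The algebraic identity behind it is classical, being familiar from Faber polynomials and Lagrange inversion. With this step available, (iii)⇒(i) and (iv)⇒(i) need no separate proofs, so Sullivan's normal-family construction of the Riemann maps is also unnecessary.

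Steps 1 and 3 are short arguments from [Z], proved here in full. Step 4 is a variant of Zakeri's argument in [BC]. It uses an orbit average, usually attributed to Herman in the setting of Siegel disks, in place of the holomorphic dependence of the linearizing map.

## 3. Standard tools

We use two standard theorems, both of which are also quoted in [Z].

**(A) Holomorphic motions** [MSS, S]. Every holomorphic motion extends to a holomorphic motion of $\hat{\mathbb C}$. For every holomorphic motion $\Phi_t$ of $\hat{\mathbb C}$, the map $(t,z)\mapsto(t,\Phi_t(z))$ is a homeomorphism of $\mathbb D\times\hat{\mathbb C}$.

**(B) Harmonic measure is the unique equilibrium measure** [R, §§3.7, 4.3, 5.2]. Let $g(w)=aw+b_0+b_1w^{-1}+\cdots$ map $\Delta$ conformally onto $U$. Every Borel probability measure $\mu$ on $\partial U$ satisfies
$$
\iint\log|x-y|\,d\mu(x)\,d\mu(y)\le\log|a|,
$$
with equality if and only if $\mu$ is the harmonic measure of $(U,\infty)$.

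We also use three textbook facts:

- Separately holomorphic $\mathbb C$-valued functions are holomorphic (Hartogs).
- The holomorphic maps $f:\mathbb D\to\mathbb C\setminus\{0,1\}$ with $|f(0)|\le C$ are locally uniformly bounded (Schottky).
- Orbits of an irrational rotation are equidistributed in $\mathbb T$ (Weyl).

Finally, we need the usual consequence of Harnack's inequality.

**(H)** *Let $\{u_s\}$ be harmonic functions on $\mathbb D$, locally uniformly bounded above. Let $u$ be a pointwise limit of a sequence of them, or an average $\int u_s\,d\nu(s)$, where $\nu$ is a probability measure and $u_s(t)$ is jointly measurable. If $u(0)>-\infty$, then $u$ is harmonic.*

Indeed, if $u_s\le C$ on $|t|<R$, then on that disk
$$
0\le C-u_s(t)\le\frac{R+|t|}{R-|t|}\,\bigl(C-u_s(0)\bigr).
$$
So Poisson's formula on smaller disks passes to $u$, by dominated convergence or by Fubini's theorem.

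## 4. Proof of the theorem

We prove
$$
\text{(vi)}\Leftrightarrow\text{(v)}\Rightarrow\text{(i)}\Rightarrow\text{(ii)}\Rightarrow\text{(iii)}\Rightarrow\text{(v)}
\qquad\text{and}\qquad
\text{(i)}\Rightarrow\text{(iv)}\Rightarrow\text{(vi)}.
$$

### Normalization

Since $c_t\notin\partial U_t$, adjoining $c_0\mapsto c_t$ to $\varphi_t$ gives a holomorphic motion. Extend it by (A) to a motion $\Phi_t$ of the sphere. As $U_t$ is the component of $\hat{\mathbb C}\setminus\partial U_t$ containing $c_t$, we have $\Phi_t(U_0)=U_t$. In particular, $\mathcal U=\{(t,z):z\in U_t\}$ is open.

Fix distinct $p,q\in\partial U_0$. Let $M_t$ be the Möbius map sending $\varphi_t(p),\varphi_t(q),c_t$ to $0,1,\infty$; it depends holomorphically on $t$. In (i) and (iv), holomorphic dependence on $t$ is equivalent to joint holomorphy in both variables. This is Hartogs' theorem, applied to the finite-valued functions $1/(M_t\circ g_t)$ and $1/(M_t\circ\rho_{\theta,t})$.

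All six conditions are therefore unchanged when we replace $U_t$ by $M_t(U_t)$ and $\Phi_t$ by $M_t\circ\Phi_t\circ M_0^{-1}$. For (vi), note that in local charts $\log\operatorname{rad}$ changes by the harmonic function $\log|M_t'(c_t)|$. So we may assume
$$
c_t=\infty\quad\text{and}\quad 0,1\in\partial U_t\qquad\text{for all }t .
$$
By continuity of $\Phi$, the function $B(t)=\max_{\partial U_0}|\varphi_t|$ is locally bounded.

Precomposing with $1/w$, we regard Riemann maps as maps $(\Delta,\infty)\to(U_t,\infty)$:
$$
g_t(w)=a(t)\,w+\sum_{n\ge0}b_n(t)\,w^{-n},
\qquad |a(t)|=\gamma(t):=\frac1{\operatorname{rad}(U_t,\infty)} . \tag{1}
$$
For each $t$ the argument of $a(t)$ can be prescribed freely. Each $g_t$ is bounded on $1<|w|<2$, since there it omits the neighborhood $g_t(\{|w|>2\})$ of $\infty$. By dominated convergence, the Laurent coefficients of $g_t$ and of its powers can thus be computed by integrating over $\mathbb T$.

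### Step 1. (v)⇔(vi)

Put
$$
h(t)=\iint\log|\varphi_t(x)-\varphi_t(y)|\,d\omega_0(x)\,d\omega_0(y).
$$
By (B), $h(t)\le\log\gamma(t)$, with equality exactly when $(\varphi_t)_*\omega_0=\omega_t$. In particular $h(0)=\log\gamma(0)$ is finite, so the diagonal $x=y$ has measure zero. For $x\ne y$ the integrand is harmonic in $t$ and at most $\log(2B(t))$. Hence $h$ is harmonic by (H).

If (v) holds, then $\log\gamma=h$ is harmonic. If (vi) holds, then $\log\gamma-h$ is a nonnegative harmonic function vanishing at $0$. It therefore vanishes identically, which is (v).

### Step 2. (v)⇒(i)

By Step 1, $\log\gamma$ is harmonic, so $\gamma=|a|$ for some zero-free holomorphic function $a$ on $\mathbb D$. Let $g_t$ be the Riemann map (1) with leading coefficient $a(t)$. For $n\ge0$, condition (v) gives
$$
\int\varphi_t(x)^{n+1}\,d\omega_0(x)
=\int z^{n+1}\,d\omega_t(z)
=\int_{\mathbb T}g_t(w)^{n+1}\,dm(w).
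$$
The last integral is the constant term of $(aw+b_0+b_1w^{-1}+\cdots)^{n+1}$. In this expansion, a product containing a factor $b_kw^{-k}$ has degree at most $n-k$, with equality only when the other $n$ factors are all $aw$. Hence
$$
\int\varphi_t(x)^{n+1}\,d\omega_0(x)
=(n+1)\,a(t)^n\,b_n(t)+P_n\bigl(a(t),b_0(t),\dots,b_{n-1}(t)\bigr), \tag{2}
$$
where $P_n$ is a polynomial that does not depend on $t$. For $n=0,1,2$, the right side is
$$
b_0,\qquad 2ab_1+b_0^2,\qquad 3a^2b_2+6ab_0b_1+b_0^3 .
$$

The left side of (2) is holomorphic in $t$, being an integral of locally uniformly bounded holomorphic functions. Since $a$ is holomorphic and zero-free, induction on $n$ shows that every $b_n$ is holomorphic. Moreover,
$$
|b_n(t)|=\Bigl|\int_{\mathbb T}g_t(w)\,w^n\,dm(w)\Bigr|\le B(t).
$$
So the series (1) converges locally uniformly on $\mathbb D\times\{1<|w|<\infty\}$, and $g_t$ depends holomorphically on $t$.

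### Step 3. (i)⇒(ii)⇒(iii)⇒(v) and (i)⇒(iv)

*(i)⇒(ii).* Set $\Psi_t=g_t\circ g_0^{-1}$ on $U_0$ and $\Psi_t=\Phi_t$ elsewhere. The two pieces are injective, are holomorphic in $t$, equal the identity at $t=0$, and have disjoint images. So $\Psi_t$ is a holomorphic motion with the required properties.

*(ii)⇒(iii).* Let $g$ be a Riemann map of $(U_0,\infty)$. Then $\tilde g=\Psi_t\circ g$ is a Riemann map of $(U_t,\infty)$. By (A), $\Psi_t$ is continuous on the sphere. Hence $\tilde g=\varphi_t\circ g$ at every point of $\mathbb T$ where $g$ has a radial limit.

*(iii)⇒(v).* We have $(\varphi_t)_*\omega_0=(\varphi_t\circ g)_*m=\tilde g_*m=\omega_t$.

*(i)⇒(iv).* The map $(t,w)\mapsto(t,g_t(w))$ is a holomorphic bijection $\mathbb D\times\Delta\to\mathcal U$, so its inverse is holomorphic. Thus $\rho_{\theta,t}(z)=g_t(e^{-2\pi i\theta}g_t^{-1}(z))$ is holomorphic on $\mathcal U$ for every $\theta$. (The minus sign comes from replacing $\mathbb D$ by $\Delta$.)

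### Step 4. (iv)⇒(vi)

Let $\lambda=e^{-2\pi i\theta}$, and choose the maps (1) arbitrarily. For $1<r<2$ and $k\ge0$, define
$$
w_r(t)=(g_t^{-1}\circ\Phi_t\circ g_0)(r),
\qquad
z_{r,k}(t)=\rho_{\theta,t}^{\circ k}\bigl(\Phi_t(g_0(r))\bigr)=g_t\bigl(\lambda^kw_r(t)\bigr).
$$
By (iv), each $z_{r,k}$ is holomorphic in $t$. It omits $0,1,\infty$, because $z_{r,k}(t)\in U_t\setminus\{\infty\}$. The values $z_{r,k}(0)=g_0(\lambda^kr)$ are bounded independently of $r$ and $k$. By Schottky's theorem, the harmonic functions $\log|z_{r,k}|$ are locally bounded above, uniformly in $r$ and $k$.

Fix $t$. Since $0\notin U_t$, the function $\log|g_t(w)/w|$ is harmonic on $\Delta$, with value $\log\gamma(t)$ at $\infty$. Equidistribution and the mean value property give
$$
u_r(t):=\lim_{N\to\infty}\frac1N\sum_{k=0}^{N-1}\log|z_{r,k}(t)|
=\int_{\mathbb T}\log\bigl|g_t(\zeta w_r(t))\bigr|\,dm(\zeta)
=\log\gamma(t)+\log|w_r(t)| .
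$$
By (H) the functions $u_r$ are harmonic, and they satisfy the same upper bounds.

Since $g_t^{-1}\circ\Phi_t\circ g_0$ is a homeomorphism of $\Delta$, we have $|w_r(t)|\to1$ as $r\to1$. Thus $u_r\to\log\gamma$ pointwise, and $\log\gamma$ is harmonic by (H). This proves the theorem. ∎

## 5. The other formulations of conformal fitness

Condition (iii) uses the definition in the introduction of [Z]. Definition 3.1 of [Z] gives two further versions:

- **(a)** $[\tilde g]=[\varphi_t]\circ[g]$, where brackets denote the induced maps on prime ends. Here $[\varphi_t]$ is induced by an orientation-preserving homeomorphism of the sphere that extends $\varphi_t$ and maps $(U_0,c_0)$ onto $(U_t,c_t)$.
- **(b)** $\tilde g=\varphi_t\circ g$ at every point where $g$ has a radial limit.

The theorem holds with either version, because (ii)⇒(a)⇒(b)⇒(iii).

Under (ii) we have $\tilde g=\Psi_t\circ g$, where $\Psi_t$ is itself such a homeomorphism, so (a) holds. Next, by Lindelöf's theorem [Pom, §2.5], the radial cluster set of a Riemann map at a point of $\mathbb T$ is the principal set of the corresponding prime end. Homeomorphisms of the sphere carry principal sets to principal sets, so (a) implies (b). Finally, (b) implies (iii) because radial limits exist almost everywhere.

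## References

[BC] X. Buff and A. Chéritat, *A new proof of a conjecture of Yoccoz, Remarks, New results*, arXiv:math/0604470.

[BCR] X. Buff, A. Chéritat and P. Roesch, *Biggest bounded type Siegel disks of monic polynomials include those that stick to all critical points*, arXiv:2606.24833.

[MSS] R. Mañé, P. Sad and D. Sullivan, *On the dynamics of rational maps*, Ann. Sci. École Norm. Sup. (4) **16** (1983), 193–217.

[Pom] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.

[PR] Ch. Pommerenke and B. Rodin, *Holomorphic families of Riemann mapping functions*, J. Math. Kyoto Univ. **26** (1986), 13–22.

[Pou] S. Pouliasis, *Condenser energy under holomorphic motions*, Illinois J. Math. **55** (2011), 1119–1134.

[R] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.

[S] Z. Słodkowski, *Holomorphic motions and polynomial hulls*, Proc. Amer. Math. Soc. **111** (1991), 347–355.

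[W] X. Wang, *Variation of Bergman kernels of pseudoconvex domains*, arXiv:1402.1960.

[Z] S. Zakeri, *Conformal fitness and uniformization of holomorphically moving disks*, Trans. Amer. Math. Soc. **368** (2016), 1023–1049. Numbering follows arXiv:1302.2704.
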